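\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\cron}{\langle n\rangle_q}
\newcommand{\cfp}{\mathbin{\raisebox{-1.5ex}{$+$}}}
\newcommand{\cfd}{\raisebox{-1.5ex}{$\cdots$}}
\newcommand{\CF}{\mathop{\vcenter{\hbox{\LARGE$\mathcal{K}$}}}}

\begin{document}

\title[Hankel determinants of $q$-metallic numbers]
{A short proof of the Han--Pedon theorems\\ on $q$-deformed metallic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

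\begin{abstract}
Let $\Phi_n(q)$ be the $q$-deformation of the metallic number $\frac{n+\sqrt{n^2+4}}{2}$. G.-N.~Han and E.~Pedon found its Hankel continued fraction and deduced, as V.~Ovsienko and E.~Pedon had conjectured, that its sequences of Hankel determinants with shifts $0,1,\ldots,n+1$
\begin{enumerate}
\item are periodic, with values in $\{-1,0,1\}$;
\item obey a three-term Gale--Robinson recurrence;
\item are translates of one another, up to explicit signs.
\end{enumerate}
We give a short, self-contained proof of these results, including the continued fraction and the values of the determinants. One elementary identity, applied twice, places the shifts of $\Phi_n$ in a cycle of $2n$ power series. Each step of the cycle translates the Hankel determinants by $n+1$, which explains the (anti-)period $2n(n+1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a power series $F(q)=\sum_{i\ge0}f_iq^i$ we attach its \emph{shifts} and its \emph{Hankel determinants}
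\[
F^{(\ell)}(q):=\sum_{i\ge0}f_{i+\ell}\,q^i,\qquad
\De_j(F):=\det(f_{a+b})_{a,b=0}^{j-1}\qquad(\ell,j\ge0),
\]
the empty determinant being $1$. The series studied in this article come from the \emph{metallic numbers} $\phi_n=\frac{n+\sqrt{n^2+4}}{2}$, $n\ge1$, whose partial quotients all equal $n$. We write continued fractions as
\[
\CF_{i\ge0}\frac{\alpha_i}{\beta_i}
=\frac{\alpha_0}{\beta_0}\cfp\frac{\alpha_1}{\beta_1}\cfp\cfd
:=\cfrac{\alpha_0}{\beta_0+\cfrac{\alpha_1}{\beta_1+\cdots}}
\]
and mark with a star a block which is repeated forever. With $[m]_q:=1+q+\cdots+q^{m-1}$, the $q$-deformation of $\phi_n$ defined by S.~Morier-Genoud and V.~Ovsienko \cite{MGO22} is the power series
\begin{equation}\label{defPhi}
\Phi_n(q)=[n]_q+\left(\frac{q^n}{[n]_{q^{-1}}}\cfp\frac{q^{-n}}{[n]_q}\cfp\right)^*=1+O(q).
\end{equation}
We fix $n\ge1$ and put
\[
\De_j^{(\ell)}:=\De_j\bigl(\Phi_n^{(\ell)}\bigr),\qquad \De_j:=\De_j^{(0)},\qquad
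\cron:=q[n]_q+(1+q^n)(1-q).
\]

Our purpose is to give a simple proof of the four theorems below. They are due to G.-N.~Han and E.~Pedon \cite{HP25}, whose lettering we keep. The first one concerns the Hankel continued fraction, or $H$-fraction, of $\Phi_n$; this notion is recalled in Section~\ref{sec-bgH}.

\begin{mainthm}[$H$-fraction]\label{A}
For $n\ge2$, the $H$-fraction of $\Phi_n$ is
\begin{equation}\label{HF}
\Phi_n(q)=\frac1{1-q}\cfp\Bigl(U_n\cfp V_n\cfp W_n\cfp\Bigr)^*,
\end{equation}
where the period has $6n-4$ terms, grouped in the blocks
\begin{align*}
U_n&=\CF_{i=0}^{n-3}\left(\frac{q^{n-i}}{[n-i]_q}\cfp\frac{q^n}{[i+2]_q-q}\cfp\frac{q^{i+2}}{1-q}\right)
\cfp\frac{q^2}{[2]_q}\cfp\frac{q^n}{[n]_q-q}\cfp\frac{q^n}{1},\\
V_n&=\frac{-q^{n+1}}{\cron+q^{n+1}}\cfp\frac{q^{2n+1}}{\cron}\cfp\frac{q^{2n+1}}{\cron+q^{n+1}}\cfp\frac{-q^{n+1}}{1},\\
W_n&=\CF_{i=0}^{n-3}\left(\frac{q^{n-i}}{[n-i]_q-q}\cfp\frac{q^n}{[i+2]_q}\cfp\frac{q^{i+2}}{1-q}\right)\cfp\frac{q^2}{1}.
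\end{align*}
\end{mainthm}

The other three hold for every $n\ge1$. Together they form a conjecture of V.~Ovsienko and E.~Pedon \cite{OP25}, who had settled the cases $n=1,2$.

\begin{mainthm}[Values and periodicity]\label{B}
For $0\le\ell\le n+1$ and $j\ge0$,
\[
\De_j^{(\ell)}\in\{-1,0,1\}\qquad\text{and}\qquad
\De^{(\ell)}_{j+2n(n+1)}=(-1)^n\De^{(\ell)}_j.
\]
\end{mainthm}

The values themselves are given in Theorem~\ref{values}.

\begin{mainthm}[Gale--Robinson recurrence]\label{C}
For $0\le\ell\le n+1$ and $j\ge0$,
\[
\De^{(\ell)}_{j+2n+2}\,\De^{(\ell)}_j=\De^{(\ell)}_{j+2n+1}\,\De^{(\ell)}_{j+1}-\bigl(\De^{(\ell)}_{j+n+1}\bigr)^2.
\]
\end{mainthm}

\begin{mainthm}[Contiguity relations]\label{D}
For $0\le\ell\le n$ and $j\ge0$,
\[
\De^{(\ell+1)}_j=(-1)^{j+\binom n2+n\ell}\,\De^{(\ell)}_{j+n+1}.
\]
\end{mainthm}

Let us recall how these results were obtained. In \cite{HP25}, Theorem~\ref{A} comes from an algorithm of \cite{Han16} which follows the quadratic equations of the successive tails of the fraction. Its output is described by twelve families of sextuplets, each of which has to be verified. Theorem~\ref{B} and the explicit values are then computed from tables of indices and signs, and Theorem~\ref{C} is checked on these values in more than twenty subcases. Theorem~\ref{D} is proved by recognizing the shifts of $\Phi_n$ among the tails. More recently, H.~Sun \cite[\S7]{Sun26} observed that Theorem~\ref{C}, for $1\le\ell\le n$, follows from Theorem~\ref{D} and the Desnanot--Jacobi identity. Shifts beyond $n+1$ are studied in \cite{HP26,HY26}. For general $n$, we know of no earlier proof of Theorems~\ref{A}, \ref{B} and~\ref{D} other than the original one.

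Our proof needs neither the algorithm nor the equations of the tails. It starts from the identity
\begin{equation}\label{key}
[m]_q+\frac{q^mw}{1+(1-q)w}=\frac1{1-q}\cfp\frac{q^m}{[m]_q+w},
\end{equation}
which holds because, by $(1-q)[m]_q=1-q^m$, both sides equal $\frac{[m]_q+w}{1+(1-q)w}$. For one choice of $w$ the left-hand side runs through shifts of $\Phi_n$, and for a second choice it runs through shifts of a companion series $\Psi$. This allows us to prolong the list $\Phi_n^{(0)},\ldots,\Phi_n^{(n+1)}$ in such a way that \emph{the contiguity relation stays true up to $\ell=2n-1$, and the last series has the same Hankel determinants as the first}. Periodicity is thus contiguity applied $2n$ times.

The use of \eqref{key}, the series $\Psi$ and the closing of the cycle are what this article adds. The other ingredients are known. Lemma~\ref{step} is a standard tool, which we reprove. The passage from $\Phi_n^{(\ell)}$ to $\Phi_n^{(\ell+1)}$ by at most three applications of this lemma is that of \cite[\S7.2]{HP25}, where the required relations are extracted from the proof of Theorem~\ref{A}; the case $\ell=n$ goes back to \cite[Proposition~4.1]{OP25}. For Theorem~\ref{C} we use the same argument as \cite{Sun26}.

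\medbreak\noindent\textbf{Organization of the paper.}
Section~\ref{sec-bg} contains the equation of $\Phi_n$ and the lemma on determinants. In Section~\ref{sec-HF} we apply \eqref{key} and prove Theorem~\ref{A}. Section~\ref{sec-cycle} constructs the cycle and derives Theorems~\ref{B} and~\ref{D}, with the case $n=5$ as an illustration. Theorem~\ref{C} is proved in Section~\ref{sec-GR}.

\medbreak\noindent\textbf{Note.}
Our proofs of Theorems~\ref{B}--\ref{D} do not use Theorem~\ref{A}, so a reader interested only in determinants may skip Section~\ref{sec-pfA}. We do not revisit the result of \cite{HP25} on reduction modulo a prime, which has a short independent proof there.

\section{Background material}\label{sec-bg}

From now on we write $\Phi$ for $\Phi_n$ and $[m]$ for $[m]_q$.

\subsection{The equation of the $q$-metallic number}

Since $q^n[n]_{q^{-1}}=q[n]$, definition \eqref{defPhi} gives
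\begin{equation}\label{fix}
\Phi=[n]+\frac{q^{2n}}{\La},\qquad\text{where}\quad \La:=q[n]+\frac1\Phi.
\end{equation}
This equation and $\Phi(0)=1$ are all that we shall use about $\Phi$. Multiplying by $\La$ we get $1+q[n]\Phi=[n]\La+q^{2n}$. As $1-q^{2n}=[n](1+q^n)(1-q)$, it follows that
\begin{equation}\label{Lambda}
\La=q\Phi+(1+q^n)(1-q)=\cron+\frac{q^{2n+1}}{\La}.
\end{equation}
These are forms of Proposition~2.5 and Theorem~3.2 of \cite{OP25}. Note that $\cron$ has degree $n+1$, while $\cron+q^{n+1}$ has degree $n$.

\subsection{$H$-fractions and a lemma on Hankel determinants}\label{sec-bgH}

An \emph{$H$-fraction} is a continued fraction
\begin{equation}\label{defH}
\frac{c_0\,q^{d_0-1}}{D_0}\cfp\frac{c_1\,q^{d_0+d_1}}{D_1}\cfp\frac{c_2\,q^{d_1+d_2}}{D_2}\cfp\cfd
\end{equation}
with nonzero constants $c_i$, integers $d_i\ge1$, and polynomials $D_i$ such that $D_i(0)=1$ and $\deg D_i\le d_i$. Every power series has exactly one expansion of this kind \cite[Theorem~2.1]{Han16}.

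We need to know how one step of such a fraction acts on Hankel determinants. To avoid boundary cases, we allow series $F=\sum_{i\ge-1}f_iq^i$ and keep the definition $\De_j(F)=\det(f_{a+b})_{a,b=0}^{j-1}$, in which $f_{-1}$ plays no role. For $F,G\in q^{-1}\Q[[q]]$ and an integer $k\ge0$, we write
\[
F\xrightarrow{\,k\,}G\qquad\text{if}\qquad F=\frac{q^{k-1}}{D+q^{k+1}G},
\]
where $D$ is a polynomial of degree at most $k$ and the denominator has constant term $1$.

For $k\ge1$ the next statement is Lemma~2.2 of \cite{Han16}; see \cite{HY26} for its earlier forms. For $k=0$ it is in \cite{GX06}, from which we also take the method of proof.

\begin{lem}\label{step}
If $F\xrightarrow{\,k\,}G$, then $\De_r(F)=0$ for $0<r<k$, and
\[
\De_{j+k}(F)=(-1)^{j+\binom k2}\De_j(G)\qquad\text{for all }j\ge0.
\]
\end{lem}

\begin{proof}
Put $E=D+q^{k+1}G=\sum_ie_iq^i$, with $e_i=0$ for $i<0$. The matrix $(f_{a+b})_{a,b\ge0}$ has generating function $\frac{xF(x)-yF(y)}{x-y}$. Multiplication by $E(x)E(y)$ adds to each row multiples of earlier rows, and likewise for columns, so it preserves the leading principal minors. The product is
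\[
\sum_{i\ge0}e_i\,\frac{x^ky^i-x^iy^k}{x-y}
=\sum_{0\le a,b<k}e_{a+b+1-k}\,x^ay^b-\sum_{a,b\ge k}e_{a+b+1-k}\,x^ay^b.
\]
The new matrix has two diagonal blocks. The first has size $k$, with ones on the antidiagonal and zeros above it. The second is the Hankel matrix of $-G$. Both assertions follow.
\end{proof}

Applying the lemma along a chain $F\xrightarrow{k_1}\cdots\xrightarrow{k_p}G$, we obtain for $j\ge0$
\begin{equation}\label{chain}
\De_{j+k_1+\cdots+k_p}(F)=(-1)^{pj+\varepsilon(k_1,\ldots,k_p)}\De_j(G),
\end{equation}
where
\[
\varepsilon(k_1,\ldots,k_p):=\sum_{i=1}^p\left((i-1)k_i+\binom{k_i}2\right).
\]
In the same way, for $0\le r\le k_1+\cdots+k_p$,
\begin{equation}\label{small}
\De_r(F)=\begin{cases}
(-1)^{\varepsilon(k_1,\ldots,k_i)}&\text{if }r=k_1+\cdots+k_i\text{ with }0\le i\le p,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{\texorpdfstring{The Hankel continued fraction of $\Phi_n$}{The Hankel continued fraction}}\label{sec-HF}

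\subsection{A companion series}

For $m\ge1$, define the following power series, all with constant term $1$:
\begin{equation}\label{defXY}
\begin{aligned}
Z&:=1-q+q\Phi,&\qquad X_m&:=[m]+\frac{q^n}{Z},\\
\Psi&:=X_n,& Y_m&:=[m]-q+\frac{q^n}{\Psi}.
\end{aligned}
\end{equation}
Both $\Phi$ and $\Psi$ are of the form $[n]+O(q^n)$. Hence
\begin{align}
Z&=[m]-q+q^m\Phi^{(m-1)}&&(1\le m\le n+1),\label{cutZ}\\
\Psi&=[m]+q^m\Psi^{(m)}&&(1\le m\le n).\label{cutPsi}
\end{align}

\begin{lem}\label{main}
We have
\begin{align}
\Phi^{(n-m)}&=\frac1{1-q}\cfp\frac{q^m}{X_m}&&(1\le m\le n),\label{I}\\
\Psi^{(n+1-m)}&=\frac1{1-q}\cfp\frac{q^m}{Y_m}&&(1\le m\le n+1).\label{II}
\end{align}
Moreover $Y_{n+1}=\La$ and $Y_2=q+1/\Phi$.
\end{lem}

\begin{proof}
Take first $w=q^n/Z$, so that $[m]+w=X_m$. By \eqref{Lambda} we have $Z+(1-q)q^n=\La$. The left-hand side of \eqref{key} is therefore $[m]+q^{m+n}/\La$, which is $\Phi^{(n-m)}$ by \eqref{fix}. This proves \eqref{I}.

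Take next $w=q^n/\Psi-q$, so that $[m]+w=Y_m$. The case $m=n$ of \eqref{I} says that $w=1/\Phi-1$. This gives the values of $Y_{n+1}$ and $Y_2$, and also
\[
\frac{qw}{1+(1-q)w}=\frac{q(1-\Phi)}{Z}=\frac1Z-1.
\]
The left-hand side of \eqref{key} is now $[m-1]+q^{m-1}/Z=\Psi^{(n+1-m)}$, whence \eqref{II}.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{A}}{Theorem A}}\label{sec-pfA}

Let $n\ge2$, and put $S_i:=q^{n-i}/X_{n-i}$ and $T_i:=q^{n-i}/Y_{n-i}$ for $0\le i\le n-2$. By \eqref{I}, $\Phi=1/(1-q+S_0)$. For $0\le i\le n-3$, formulas \eqref{defXY}--\eqref{II} give
\begin{align}
S_i&=\frac{q^{n-i}}{[n-i]}\cfp\frac{q^n}{[i+2]-q}\cfp\frac{q^{i+2}}{1-q+S_{i+1}},\label{S}\\
T_i&=\frac{q^{n-i}}{[n-i]-q}\cfp\frac{q^n}{[i+2]}\cfp\frac{q^{i+2}}{1-q+T_{i+1}},\label{T}
\end{align}
and for the last index
\begin{equation}\label{ends}
S_{n-2}=\frac{q^2}{[2]}\cfp\frac{q^n}{[n]-q+q^n\Phi^{(n-1)}},\qquad
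T_{n-2}=\frac{q^2}{1+S_0}.
\end{equation}
It remains to go from $\Phi^{(n-1)}=1+q^{n+1}/\La$ to $T_0$. Using \eqref{Lambda} twice,
\begin{equation}\label{V1}
\Phi^{(n-1)}=\frac11\cfp\frac{-q^{n+1}}{\La+q^{n+1}}
=\frac11\cfp\frac{-q^{n+1}}{\cron+q^{n+1}}\cfp\frac{q^{2n+1}}{\cron}\cfp\frac{q^{2n+1}}{\La}.
\end{equation}
Since $Y_n=Y_{n+1}-q^n=\La-q^n$, we have $1/(1+T_0)=1-q^n/\La$. Thus \eqref{Lambda} also reads
\begin{equation}\label{V2}
\La=\cron+q^{n+1}+\frac{-q^{n+1}}{1+T_0}.
\end{equation}

Substituting \eqref{S}--\eqref{V2} into one another, we find that $S_0$ equals the finite fraction $U_n\cfp V_n\cfp W_n$ with $S_0$ added to its last denominator. All numerators are divisible by $q$ and all denominators have constant term $1$, so iteration converges in $\Q[[q]]$ and yields \eqref{HF}.

Finally, \eqref{HF} has the form \eqref{defH}, with $d_0=1$ and with the following values of the $d$'s along the period:
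\begin{itemize}
\item in $U_n$, the triples $(n-1-i,\,i+1,\,1)$ for $0\le i\le n-2$;
\item in $V_n$, the numbers $n,\ n+1,\ n,\ 1$;
\item in $W_n$, the triples $(n-1-i,\,i+1,\,1)$ for $0\le i\le n-3$, followed by $1$.
\end{itemize}
This makes $6n-4$ terms, and Theorem~\ref{A} is proved.\qed

\section{Contiguity, values and (anti-)periodicity}\label{sec-cycle}

\subsection{A cycle of power series}

Let $n\ge1$ and set
\[
\Th_\ell:=\begin{cases}
\Phi^{(\ell)}&\text{if }0\le\ell\le n+1,\\[2pt]
q^{2n-\ell}/Y_{2n+2-\ell}&\text{if }n+1\le\ell\le2n.
\end{cases}
\]
For $\ell=n+1$ both lines give $q^{n-1}/\La$, by \eqref{fix} and Lemma~\ref{main}.

\begin{prop}\label{cycle}
For all $j\ge0$ we have $\De_j(\Th_{2n})=\De_j(\Th_0)$ and
\begin{equation}\label{contig}
\De_j(\Th_{\ell+1})=(-1)^{j+\binom n2+n\ell}\,\De_{j+n+1}(\Th_\ell)\qquad(0\le\ell<2n).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{main}, $\Th_{2n}=1/Y_2=\Phi/(1+q\Phi)$. Hence
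\[
q^{-1}-\Th_{2n}=\frac{q^{-1}}{1+q\Phi}\xrightarrow{\,0\,}\Phi,
\]
and Lemma~\ref{step} gives $\De_j(-\Th_{2n})=(-1)^j\De_j(\Phi)$, which is the first assertion.

By \eqref{chain}, relation \eqref{contig} will follow if we join $\Th_\ell$ to $\Th_{\ell+1}$ by an odd number of arrows, whose labels have sum $n+1$ and satisfy $\varepsilon\equiv\binom n2+n\ell$. All congruences are modulo $2$, and we use $\binom a2+\binom b2=\binom n2-ab$ for $a+b=n$.

\smallbreak
$\bullet$ Let $\ell<n$, and put $b=\ell+1$, $a=n-b$. Formulas \eqref{I}, \eqref{defXY} and \eqref{cutZ} give, in this order, the three arrows
\begin{equation}\label{c1}
\Th_\ell\xrightarrow{\,1\,}\frac{q^{a-1}}{X_{a+1}}\xrightarrow{\,a\,}\frac{q^{b-1}}{Z}\xrightarrow{\,b\,}\Phi^{(b)}=\Th_{\ell+1}.
\end{equation}
Here $\varepsilon(1,a,b)\equiv\binom n2+(n-b)(b+1)\equiv\binom n2+n\ell$, as $b+1\equiv\ell$.

\smallbreak
$\bullet$ Let $\ell=n$. By \eqref{Lambda},
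\begin{equation}\label{c2}
\Th_n=\frac{q^n}{\La}\xrightarrow{\,n+1\,}\frac{q^{n-1}}{\La}=\Th_{n+1},
\end{equation}
and $\varepsilon(n+1)=\binom n2+n\equiv\binom n2+n\ell$.

\smallbreak
$\bullet$ Let $n<\ell<2n$, and put $a=2n+1-\ell$, $b=n-a$, so that $2\le a\le n$. Formulas \eqref{defXY}, \eqref{cutPsi} and \eqref{II} give, in this order,
\begin{equation}\label{c3}
\Th_\ell=\frac{q^{a-1}}{Y_{a+1}}\xrightarrow{\,a\,}\frac{q^{b-1}}{\Psi}\xrightarrow{\,b\,}\Psi^{(b+1)}\xrightarrow{\,1\,}\frac{q^{a-2}}{Y_a}=\Th_{\ell+1}.
\end{equation}
Here $\varepsilon(a,b,1)\equiv\binom n2+(n-a)(a+1)\equiv\binom n2+n\ell$, as $a+1\equiv\ell$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorems~\ref{B} and~\ref{D}}{Theorems B and D}}

Theorem~\ref{D} is the case $\ell\le n$ of \eqref{contig}. By induction on $\ell$, the same relation gives
\begin{equation}\label{iter}
\De_{j+\ell(n+1)}=(-1)^{\ell j+\ell\binom n2+\binom\ell2}\,\De_j(\Th_\ell)\qquad(0\le\ell\le2n,\ j\ge0).
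\end{equation}
For $\ell=2n$ the sign is $(-1)^{n(2n-1)}$ and $\De_j(\Th_{2n})=\De_j$, so that
\begin{equation}\label{per}
\De_{j+2n(n+1)}=(-1)^n\De_j.
\end{equation}
By \eqref{iter} and \eqref{per}, every $\De_j$ equals $\pm\De_r(\Th_\ell)$ for some $0\le\ell<2n$ and $0\le r\le n$. Such a determinant lies in $\{-1,0,1\}$, by \eqref{small} applied to the chains \eqref{c1}--\eqref{c3}. This proves Theorem~\ref{B} for $\ell=0$. The cases $1\le\ell\le n+1$ follow from \eqref{iter}, because $2n(n+1)$ is even.\qed

\subsection{The explicit values}

Keeping track of the signs in the last argument, we recover the values found in \cite[\S5]{HP25}. With \eqref{iter} and \eqref{per}, they determine all $\De_j^{(\ell)}$ for $\ell\le n+1$.

\begin{thm}\label{values}
For $0\le\ell<2n$ and $0\le r\le n$,
\[
\De_{\ell(n+1)+r}=(-1)^{\binom{\ell+r}2+\ell\binom n2}\times
\begin{cases}
1&\text{if }r=0,\\
1&\text{if }\ell<n\text{ and }r\in\{1,\,n-\ell\},\\
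1&\text{if }\ell>n\text{ and }r=2n+1-\ell,\\
(-1)^{n\ell}&\text{if }\ell>n\text{ and }r=n,\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
The first four lines list the partial sums $r\le n$ of the labels in \eqref{c1}--\eqref{c3}. We have $\varepsilon(k)=\binom k2$ and $\varepsilon(1,a)=\binom{a+1}2$, while in \eqref{c3} $\varepsilon(a,b)\equiv\varepsilon(a,b,1)\equiv\binom n2+n\ell$. So, by \eqref{small}, $\De_r(\Th_\ell)$ is $(-1)^{\binom r2}$ times the factor after the brace. Now apply \eqref{iter} and $\binom\ell2+\ell r+\binom r2=\binom{\ell+r}2$.
\end{proof}

\begin{ex}
For $n=5$ the cycle has ten steps. The table shows the labels of each step and the determinants $\De_{6\ell+r}$; read row by row, it is the antiperiod $\De_0,\ldots,\De_{59}$.
\[
\begin{array}{c|c|rrrrrr}
\ell&\text{labels}&r=0&1&2&3&4&5\\\hline
0&1,4,1&1&1&0&0&0&1\\
1&1,3,2&1&-1&0&0&1&0\\
2&1,2,3&-1&-1&0&1&0&0\\
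3&1,1,4&-1&1&1&0&0&0\\
4&1,0,5&1&1&0&0&0&0\\
5&6&1&0&0&0&0&0\\
6&5,0,1&-1&0&0&0&0&-1\\
7&4,1,1&-1&0&0&0&-1&-1\\
8&3,2,1&1&0&0&-1&0&1\\
9&2,3,1&1&0&-1&0&0&1
\end{array}
\]
\end{ex}

\section{The Gale--Robinson recurrence}\label{sec-GR}

We end with the proof of Theorem~\ref{C}. For $j\ge1$, the Desnanot--Jacobi identity \cite[\S2.3]{Kra99} for the Hankel matrix of size $j+1$ states that
\[
\De_{j+1}\,\De^{(2)}_{j-1}=\De_j\,\De^{(2)}_j-\bigl(\De^{(1)}_j\bigr)^2.
\]
By \eqref{iter}, $\De_j^{(1)}=\pm\De_{j+n+1}$ and $\De_j^{(2)}=-\De_{j+2n+2}$ for all $j\ge0$. Therefore
\[
\De_{j+2n+2}\,\De_j=\De_{j+2n+1}\,\De_{j+1}-\De_{j+n+1}^2
\]
for $j\ge1$. By \eqref{per}, the case $j=0$ is equivalent to the case $j=2n(n+1)$, so it holds too.

In each of the three products the indices add up to $2j+2n+2$. The recurrence is thus preserved when the sequence is translated, or multiplied by $-1$ or by $(-1)^j$. By \eqref{iter}, it holds for every $\De^{(\ell)}$ with $0\le\ell\le n+1$.\qed

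\begin{thebibliography}{MGO22}

\bibitem[GX06]{GX06}
I.~M. Gessel and G.~Xin, \emph{The generating function of ternary trees and continued fractions}, Electron. J. Combin. \textbf{13} (2006), R53.

\bibitem[Han16]{Han16}
G.-N. Han, \emph{Hankel continued fraction and its applications}, Adv. Math. \textbf{303} (2016), 295--321.

\bibitem[HP25]{HP25}
G.-N. Han and E.~Pedon, \emph{Hankel continued fractions and Hankel determinants for $q$-deformed metallic numbers}, arXiv:2502.05993.

\bibitem[HP26]{HP26}
G.-N. Han and E.~Pedon, \emph{Hankel continued fractions and Hankel determinants of $q$-metallic numbers: the $(n+2)$-shift and beyond}, arXiv:2610.36132.

\bibitem[HY26]{HY26}
G.-N. Han and L.~Yang, \emph{Shifted Hankel determinants via Hankel continued fractions}, arXiv:2611.21968.

\bibitem[Kra99]{Kra99}
C.~Krattenthaler, \emph{Advanced determinant calculus}, S\'em. Lothar. Combin. \textbf{42} (1999), Art.~B42q.

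\bibitem[MGO22]{MGO22}
S.~Morier-Genoud and V.~Ovsienko, \emph{On $q$-deformed real numbers}, Exp. Math. \textbf{31} (2022), 652--660.

\bibitem[OP25]{OP25}
V.~Ovsienko and E.~Pedon, \emph{Continued fractions for $q$-deformed real numbers, $\{-1,0,1\}$-Hankel determinants, and Somos-Gale-Robinson sequences}, Adv. in Appl. Math. \textbf{162} (2025); arXiv:2312.17009.

\bibitem[Sun26]{Sun26}
H.~Sun, \emph{Hankel determinants of Motzkin path generating functions and the Hirota--Miwa equation}, arXiv:2611.27755.

\end{thebibliography}

\end{document}
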